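\documentclass[nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\xt}{\boldsymbol{x}}
\newcommand{\yt}{\boldsymbol{y}}
\newcommand{\zt}{\boldsymbol{z}}
\newcommand{\ut}{\boldsymbol{u}}
\newcommand{\vt}{\boldsymbol{v}}
\newcommand{\kt}{\boldsymbol{k}}
\newcommand{\pt}{\boldsymbol{\partial}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Keeping the color charge commutator in the dense regime:\\
the JIMWLK kernel as a commutator of Wilson lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the commutator of gauge invariant observables at different light-cone times in the color glass condensate, at leading order in the coupling and to all orders in the color field, with non-commuting color charges. For any longitudinal profile it is the sum of a static term, given by the charge algebra, and a spectral integral over gluon modes. High density does not make the static term small: it is unbounded even when the Wilson lines are held fixed. At short times its dependence on the profile cancels against the gluons. The remainder is of order $\alpha_s$ uniformly in the density, and it equals the Jalilian-Marian-Iancu-McLerran-Weigert-Leonidov-Kovner (JIMWLK) kernel with the real emission term left unsymmetrized. With the usual rapidity factorization, this extends JIMWLK evolution to products of Wilson lines at unequal times, including their dependence on the operator ordering.
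\end{abstract}
\maketitle

\section{introduction}

A hadron probed at high energy consists mostly of gluons with a small fraction of its longitudinal momentum. Their number grows with the energy at the rate given by the BFKL equation \cite{BFKL}, until the occupation numbers reach $1/\alpha_s$. The color glass condensate describes this saturated regime by a classical field radiated from random static sources \cite{MV,review}. The distribution of the sources changes with rapidity according to the JIMWLK equation \cite{JIMWLK}, which is equivalent to Balitsky's hierarchy for Wilson lines \cite{Balitsky}.

The sources in this description are numbers. In QCD they are generators of color rotations, and they do not commute. Fukushima \cite{Fuku} derived the JIMWLK equation from a functional integral in which a time-dependent variable represents the quantum charge \cite{Fuku2}. He identified the step at which non-commutativity is lost, namely the truncation of the source term that makes the charge independent of the light-cone time $x^+$. The truncation is justified there by the large size of the charge. Keeping the $x^+$ dependence, and thereby going beyond the JIMWLK equation, was left as an open problem.

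The charge algebra has been studied from several other directions. It can be encoded in a Wess-Zumino term \cite{KL}, which also supplies vertices needed at high density \cite{Hatta}. It enters the soft gluon wave function \cite{KLW,Radha} and the Lindblad form of the evolution, in which the weight functional becomes a Wigner functional \cite{Lindblad,LiKovner}. Effective Hamiltonians with $x^+$-dependent Wilson lines \cite{HIMST} and algebras between projectile and target Wilson lines \cite{KLLL} have been constructed as well. To our knowledge none of these works gives the commutator of the Wilson lines of a dense target with each other. This is the quantity that tells how well they can be treated as classical.

In this paper we compute that commutator. The charge algebra is retained, the $x^+$ dependence is obtained exactly at order $\alpha_s$, and the target may have any longitudinal profile. The outcome changes the explanation of why the dense regime is classical. The contribution of the charge algebra has no bound as the density grows. A bound holds only for its sum with the contribution of the gluon modes, and this sum contains the JIMWLK kernel. We then resum the leading logarithms in products of Wilson lines at unequal times.

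Several of our tools are standard. We obtain commutators from retarded responses, following Peierls \cite{Peierls}. Gluon propagation through a thick target is known from energy loss \cite{BDMPSZ,GMT}, and Iancu used it to extend the JIMWLK Hamiltonian to such targets \cite{IancuJet}. The field radiated by a weak probe crossing a thin shock wave is also known \cite{pA}. The idea that phases determine anomalous dimensions is due to Caron-Huot and Wilhelm \cite{CHW}, and Rothstein and Saavedra applied it to rapidity logarithms \cite{RS}. The last idea accounts for the part of our commutator that is odd in time. The even part, to which the charge algebra contributes, requires the calculation given here.

Section~\ref{sec:cgc} fixes the setting and states the results. They are derived in Sec.~\ref{sec:derivation}, and Sec.~\ref{sec:conclusion} contains our conclusions. In App.~\ref{sec:conventional} we recover the ordinary JIMWLK equation, with its virtual term, from the same calculation.

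\section{color glass condensate and its observables}
\label{sec:cgc}

The target moves along $x^+$. We use $x\cdot y=x^+y^-+x^-y^+-\xt\cdot\yt$ and write fields with lower indices, so that $A_-=A^+$ and $A_+=A^-$. The transverse gradient is $\pt$. On adjoint fields $D_\mu=\partial_\mu-ig[A_\mu,\,\cdot\,]$, with $[X,Y]^c=if^{abc}X^aY^b$. The effective theory is Yang-Mills theory coupled to the fast charges through the Hamiltonian $\int dx^-d^2\xt\,\rho^aA_+^a$, where
\begin{equation}
 [\rho^a(x^-,\xt),\rho^b(y^-,\yt)]
 =-igf^{abc}\rho^c(x^-,\xt)\,\delta(x^--y^-)\,\delta^{(2)}(\xt-\yt).
\label{eq:algebra}
\end{equation}
This is the theory that the functional integral of \cite{Fuku} represents. In the dense regime we expand in $g$ around a classical charge $\brho\sim1/g$, and average over $\brho$ with a weight $\cW$ at the end. The background field is $A_-=\alpha(x^-,\xt)$, with $-\pt^2\alpha=\brho$ and support in $0<x^-<L$. Its adjoint Wilson lines are
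\begin{equation}
 V(x^-,y^-)=\mathcal{P}\exp\biggl[ig\int_{y^-}^{x^-}\!dz^-\,\alpha^aT^a\biggr],
 \qquad V=V(L,0).
\end{equation}
Our $V$ is the $V^\dagger$ of \cite{Fuku}. Lines in the fundamental representation are denoted by $\cV$.

As a gauge invariant infrared regulator, we confine the transverse plane to a large disc with a perfectly conducting wall. The tangential components of $A_\mu$ vanish there. We take $\alpha$ smooth and zero near the wall, and otherwise arbitrary. On scalars, $\pt^{-2}$ is the Dirichlet Green function. On transverse vectors we write $K=-\pt^2$, with the tangential component and the divergence vanishing at the wall. This operator is self-adjoint and has a bounded positive inverse. Multiplication by $\alpha$ preserves the domains of all its powers. The symbol $(\cdot\,,\cdot)$ denotes the bilinear product, integrated over $\xt$ and summed over indices, and $\langle v,w\rangle=(v^*,w)$ is the Hermitian product.

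Let $F(t)$ be a real gauge invariant functional of $A_-$ and $A_i$ on the plane $x^+=t$. Complex functionals are included by linearity. Its variation under $A_\mu\to A_\mu+a_\mu$ defines two currents,
\begin{equation}
 \delta F=\int\!dx^-\bigl[(j,a_-)-(m,a)\bigr],\qquad D_-j=\pt\cdot m ,
\label{eq:variation}
\end{equation}
where $a=(a_1,a_2)$. The second relation expresses gauge invariance. We associate with $F$ the potential, Coulomb field and emission vertex
\begin{equation}
 \beta=\pt^{-2}j,\qquad b=\pt\beta,\qquad \ell=D_-b-\tfrac12m .
\label{eq:bl}
\end{equation}
A superscript $F$ or $G$ will identify the observable.

We consider two kinds of observables. A \emph{localized} observable has smooth $j$ and $m$ of compact support, as a smeared Wilson loop does. A \emph{Wilson line} observable is a color singlet polynomial in infinite lines along $x^-$, smeared over their positions with a smooth function of compact support. It has $m=0$ and $D_-j=0$. Thus $j$ and $b$ have constant values $j_\rin,b_\rin$ for $x^-<0$ and $j_\rout,b_\rout$ for $x^->L$, with $j_\rout=Vj_\rin$. Both currents have zero total charge, so $b_\rin$ and $b_\rout$ converge in norm when the wall is removed.

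The JIMWLK equation for Wilson line observables reads $\partial_\tau\langle F\rangle_\tau=\langle\cL F\rangle_\tau$. Here $\langle\cdot\rangle_\tau$ is the average with $\cW_\tau$, and
\begin{align}
 \cL&=\frac12\int\!d^2\xt\,d^2\yt\,\frac{\delta}{\delta\alpha^a(L,\xt)}\,
 \eta^{ab}(\xt,\yt)\,\frac{\delta}{\delta\alpha^b(L,\yt)},
\label{eq:JIMWLK}\\
 \eta(\xt,\yt)&=\frac1\pi\int\!\frac{d^2\zt}{(2\pi)^2}\,
 \frac{(\xt-\zt)\cdot(\yt-\zt)}{(\xt-\zt)^2(\yt-\zt)^2}
 \Bigl[1+V_{\xt}V_{\yt}^\dagger-V_{\zt}V_{\yt}^\dagger-V_{\xt}V_{\zt}^\dagger\Bigr].
\label{eq:eta}
\end{align}
In our notation the kernel defines the symmetric form
\begin{equation}
 \Gamma(G,F)=\cL(GF)-G\,\cL F-F\,\cL G
 =\frac1\pi\bigl(b^G_\rout-Vb^G_\rin,\;b^F_\rout-Vb^F_\rin\bigr).
\label{eq:Gamma}
\end{equation}

We can now state our three results. The first holds for both kinds of observables, at order $g^2$ and to all orders in $g\alpha$:
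\begin{equation}
 i[G(t),F(0)]=\Pi(G,F)+\frac{i}{\pi}\int_{-\infty}^{\infty}\frac{dE}{E}\,
 e^{-iEt}\,\bigl\langle M^G(E),M^F(E)\bigr\rangle\qquad(t\neq0),
\label{eq:main1}
\end{equation}
with
\begin{equation}
 \Pi(G,F)=gf^{abc}\!\int\!dx^-d^2\xt\;\beta^{G,a}\beta^{F,b}\brho^c,
 \qquad
 M(E)=\int\!dy^-\,U_{-iE}(0,y^-)\,\ell(y^-).
\label{eq:PiM}
\end{equation}
The propagator $U_s(x^-,y^-)$ solves $(D_-+K/2s)U_s=0$ with $U_s(y^-,y^-)=1$. The term $\Pi$ comes from the algebra (\ref{eq:algebra}), and $M(E)$ is the amplitude for a gluon with $p^-=E$.

The second result concerns Wilson line observables. At short times the profile of the target drops out:
\begin{align}
 \lim_{t\to0^+}i[G(t),F(0)]=\cR(G,F)
 &\equiv(b^G_\rout,b^F_\rout)+(b^G_\rin,b^F_\rin)-2(b^G_\rout,Vb^F_\rin)
 =\pi\Gamma(G,F)+\Omega(G,F),
\label{eq:main2}\\
 \Omega(G,F)&\equiv(b^F_\rout,Vb^G_\rin)-(b^G_\rout,Vb^F_\rin).
\label{eq:Omega}
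\end{align}
For $t\to0^-$ the limit is $-\pi\Gamma+\Omega$. The kernel of $\cR$ is $\pi\eta$, with $V_{\zt}V_{\yt}^\dagger+V_{\xt}V_{\zt}^\dagger$ replaced by $2V_{\zt}V_{\yt}^\dagger$. In other words, a gluon crossing the target can only go from the earlier operator to the later one. We will bound the error at finite $t$, and show that $\cR$ is bounded over all backgrounds while $\Pi$ is not.

The third result includes the leading logarithms. Let the operators contain the modes with $E<\nu$, and let $\tau$ be the corresponding rapidity. Put $y=\ln(\nu|t|)$ and $F_y=e^{y\cL}F$. For $0<y<\tau$,
\begin{equation}
 \langle G(t)F(0)\rangle=\Bigl\langle G_yF_y-\frac i2
 \bigl[\pi\,\sgn(t)\,\Gamma(G_y,F_y)+\Omega(G_y,F_y)\bigr]\Bigr\rangle_{\tau-y}.
\label{eq:main3}
\end{equation}
The real part is accurate to order $(\alpha_s\tau)^n$ and the imaginary part to order $\alpha_s(\alpha_s\tau)^n$, for all $n$. Equations (\ref{eq:main1}) and (\ref{eq:main2}) follow from the effective theory alone. Equation (\ref{eq:main3}) also relies on rapidity factorization, as the JIMWLK equation itself does.

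\section{derivation with non-commuting color charges}
\label{sec:derivation}

We first reduce the commutator to a linear classical problem, which is solved in Sec.~\ref{sec:fixed}. The size of the charge term is examined in Sec.~\ref{sec:size}, and the evolution is added in Sec.~\ref{sec:rg}.

\subsection{Quantum charges and linear response}

The algebra (\ref{eq:algebra}) gives the Heisenberg equation $\partial_+\rho^a=-gf^{abc}A_+^b\rho^c$, that is,
\begin{equation}
 D_+\rho=0 .
\label{eq:precession}
\end{equation}
Commuting charges would not precess. By imposing (\ref{eq:precession}) together with $D^\mu F_{\mu\nu}=J_\nu$ and $J_-=\rho$, we therefore keep the non-commutativity.

Now add $h\,\delta(x^+)F$ to the Hamiltonian. To first order in $h$, the Kubo formula says that $G(t)$ changes by $-ih[G(t),F(0)]$ for $t>0$. At leading order in $g$ this change is given by the retarded solution of the linearized classical equations \cite{Peierls}. By (\ref{eq:variation}) the perturbation supplies the currents $J_+=h\,\delta(x^+)j^F$ and $J_i=h\,\delta(x^+)m_i^F$. If $a_\mu$ is the retarded field per unit $h$, then
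\begin{equation}
 R(t)\equiv i[G(t),F(0)]=-\int\!dx^-\bigl[(j^G,a_-)-(m^G,a)\bigr]_{x^+=t},
 \qquad t>0 .
\label{eq:Kubo}
\end{equation}
Since $G$ is gauge invariant, we may choose $a_+=0$. Equation (\ref{eq:precession}) is then solved exactly by $\delta\rho=0$. The precession has been transferred to $a_-$ and $a_i$ by the gauge choice, and we will see it reappear as $\Pi$.

\subsection{Commutator in a fixed background}
\label{sec:fixed}

The calculation has four steps.

(Step-1)\ \ We solve for the retarded field of a localized observable.

(Step-2)\ \ We split off a static term and identify it with the charge algebra.

(Step-3)\ \ We obtain the spectral form (\ref{eq:main1}) and extend it to infinite lines.

(Step-4)\ \ We take the short-time limit and bound the error.
\vspace{3mm}

(Step-1)\ \ In the gauge $a_+=0$, the $\nu=+$ and $\nu=i$ equations are
\begin{equation}
 \partial_+(\pt\cdot a-\partial_+a_-)=\delta(x^+)\,j^F,\qquad
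 (2\partial_+D_-+K)\,a+\pt\,(\pt\cdot a-\partial_+a_-)=\delta(x^+)\,m^F .
\end{equation}
By current conservation these imply that the $\nu=-$ equation is independent of $x^+$. It holds for $x^+<0$, and hence always. A Laplace transform in $x^+$, with $\mathrm{Re}\,s>0$, gives
\begin{equation}
 s\,a_-=\pt\cdot a-\frac{j^F}{s},\qquad
 (2sD_-+K)\,a=m^F-\frac{\pt j^F}{s}.
\label{eq:laplace}
\end{equation}
We subtract the Coulomb field by writing $a=(b^F+c)/s$. Since $\pt\cdot b=j$ and $Kb=-\pt j$, we find
\begin{equation}
 a_-=\frac{\pt\cdot c}{s^2},\qquad
 \Bigl(D_-+\frac{K}{2s}\Bigr)c=-\ell^F,\qquad
 c(x^-)=-\int_{-\infty}^{x^-}\!dy^-\,U_s(x^-,y^-)\,\ell^F(y^-).
\label{eq:c}
\end{equation}
The lower limit is fixed by causality. The operator $ig\alpha^aT^a$ is real and antisymmetric, and $K$ is positive. Hence $\|U_s(x^-,y^-)\|\le1$ for $x^-\ge y^-$ and $\mathrm{Re}\,s\ge0$, $s\ne0$. For imaginary $s$ the propagator is unitary.
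\vspace{3mm}

(Step-2)\ \ To evaluate (\ref{eq:Kubo}) we use
\begin{equation}
 -(j^G,\pt\cdot c)=-(Kb^G,c)=-(b^G,Kc)=2s\,(b^G,D_-c+\ell^F).
\end{equation}
After an integration by parts in $x^-$, the Laplace transform of $R$ becomes
\begin{equation}
 \widehat R(s)=\frac{P+T_{GF}(s)}{s},
\label{eq:Rhat}
\end{equation}
where
\begin{align}
 T_{GF}(s)&=-2\int\!dx^-(\ell^G,c)
 =2\int_{x^->y^-}\!\!dx^-dy^-\,\bigl(\ell^G(x^-),U_s(x^-,y^-)\ell^F(y^-)\bigr),
\label{eq:T}\\
 P&=\int\!dx^-\bigl[2(b^G,\ell^F)+(m^G,b^F)\bigr]
 =\int\!dx^-\bigl[(b^G,D_-b^F-m^F)-(b^F,D_-b^G-m^G)\bigr].
\label{eq:P}
\end{align}

The static term $P$ can be simplified. From $D_-j=\pt\cdot m$ we have $\pt\cdot(D_-b-m)=-ig[\partial_i\alpha,\partial_i\beta]$. Therefore
\begin{equation}
 (b^G,D_-b^F-m^F)=ig\bigl(\beta^G,[\partial_i\alpha,\partial_i\beta^F]\bigr)
 =-gf^{abc}\!\int\!d^2\xt\;\partial_i\alpha^a\,\partial_i\beta^{F,b}\,\beta^{G,c}.
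\end{equation}
Subtracting the same expression with $F$ and $G$ exchanged produces the total derivative $\partial_i(\beta^{F,b}\beta^{G,c})$. We integrate it by parts and use $-\pt^2\alpha=\brho$. The result is $P=\Pi(G,F)$, with $\Pi$ defined in (\ref{eq:PiM}).

This term has a direct meaning. A static change $\delta\rho$ of the charge changes $\alpha$ by $-\pt^{-2}\delta\rho$, and so it changes $F$ by $-\int dx^-(\beta^F,\delta\rho)$. Applying (\ref{eq:algebra}) to two such expressions gives $i[\delta G,\delta F]=\Pi(G,F)$, with the same sign and normalization. Thus $\Pi$ is exactly the commutator of the charges, carried over to the observables.
\vspace{3mm}

(Step-3)\ \ We have to check that $T$ contains no further static piece. The solution (\ref{eq:c}) can be rewritten as
\begin{equation}
 c=-2sK^{-1}\ell^F+2s\int_{-\infty}^{x^-}\!dy^-\,U_s\,D_-K^{-1}\ell^F ,
\label{eq:smalls}
\end{equation}
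as one verifies by applying $D_-+K/2s$. At large $s$ we use instead Duhamel's formula
\begin{equation}
 U_s(x^-,y^-)=V(x^-,y^-)-\frac1{2s}\int_{y^-}^{x^-}\!dz^-\,U_s(x^-,z^-)\,K\,V(z^-,y^-).
\label{eq:duhamel}
\end{equation}
Together with $\|U_s\|\le1$, these give
\begin{equation}
 |T(s)|\le\text{const}\times\min(|s|,1),\qquad T(s)=T(\infty)+O(1/|s|),
\label{eq:Tbounds}
\end{equation}
uniformly in $\mathrm{Re}\,s\ge0$.

By the Paley-Wiener theorem, $T_{GF}(s)/s$ is then the Laplace transform of a square integrable function $r_{GF}(t)$ on $t>0$. Its Fourier transform is the boundary value at $s=-iE$. For any $s_0>0$, the difference $T(s)/s-T(\infty)/(s+s_0)$ is absolutely integrable along the imaginary axis. So $r$ is continuous, with $r(0^+)=T(\infty)$ and $r(\infty)=0$.

The commutator equals $\Pi+r_{GF}(t)$ for $t>0$. Exchanging the operators shows that it equals $\Pi-r_{FG}(-t)$ for $t<0$. The Fourier transform of its non-static part is therefore
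\begin{equation}
 \frac iE\bigl[T_{GF}(-iE)+T_{FG}(iE)\bigr]
 =\frac{2i}{E}\,\bigl\langle M^G(E),M^F(E)\bigr\rangle .
\label{eq:spectral}
\end{equation}
Here we used the fact that the transpose of $U_{iE}(y^-,x^-)$ is $U_{-iE}(x^-,y^-)$. The two terms then supply the regions $x^->y^-$ and $x^-<y^-$ of a single integral. This proves (\ref{eq:main1}) for localized observables. It also shows that the commutator tends to $\Pi$ at late times.

A Wilson line observable is defined as a limit of localized ones. We close the lines by smeared transverse links on both sides of the target, and average the positions of the links smoothly over $X<|x^-|<2X$. This replaces $j$ by $\chi j$, where $\chi$ is a fixed smooth function of $x^-/X$ equal to one for $|x^-|<X$. It also produces $m=\chi'n$, where $n$ is independent of $x^-$ on each side and $\pt\cdot n=j$. The vertex becomes
\begin{equation}
 \ell=D_-b+\chi'\,(b-n/2),
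\label{eq:closing}
\end{equation}
where $b$ now refers to the infinite lines. The first term is supported inside the target and the second outside.

The static term $\Pi$ does not depend on $X$. By (\ref{eq:smalls}), the second term of $\ell^F$ contributes $O(|s|/X)$ to $c$, because $\sup|\chi'|$ and $\int|\chi''|$ are $O(1/X)$. The transposed argument applies to $\ell^G$. Since $\int|\chi'|=2$, the first bound in (\ref{eq:Tbounds}) is uniform in $X$. By dominated convergence and Plancherel's theorem, $r(t)$ converges in the mean as $X\to\infty$. The limit is independent of the links, and it is given by the same formulas with $\ell=D_-b$. This proves (\ref{eq:main1}) for Wilson line observables.
\vspace{3mm}

(Step-4)\ \ For Wilson line observables all integrals run over $0<x^-<L$. Define
\begin{equation}
 p(x^-)=b^G(x^-)-V(x^-,L)\,b^G_\rout,\qquad
 q(x^-)=b^F(x^-)-V(x^-,0)\,b^F_\rin .
\end{equation}
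They satisfy $D_-p=\ell^G$ with $p(L)=0$, and $D_-q=\ell^F$ with $q(0)=0$. From (\ref{eq:T}) we get $T(\infty)=2\int(\ell^G,q)$, and (\ref{eq:P}) reads $\Pi=\int[(b^G,\ell^F)-(\ell^G,b^F)]$. Neither is a boundary term, but their sum is:
\begin{align}
 \Pi+T(\infty)&=\int_0^L\!dx^-\Bigl[(b^G,\ell^F)+(\ell^G,b^F)
 -2\bigl(\ell^G,V(x^-,0)b^F_\rin\bigr)\Bigr]\notag\\
 &=\Bigl[(b^G,b^F)-2\bigl(b^G,V(x^-,0)b^F_\rin\bigr)\Bigr]_{x^-=0}^{x^-=L}
 =\cR(G,F).
\label{eq:cancel}
\end{align}
Since $R(0^+)=\Pi+T(\infty)$, this proves (\ref{eq:main2}).

To control finite times, we integrate (\ref{eq:T}) by parts and use (\ref{eq:c}). This gives $T(s)=T(\infty)-s^{-1}\int(Kp,c)$. The solution of (\ref{eq:c}) can also be written as $c=-q+(2s)^{-1}\int U_sKq$. Combining the two, we obtain the exact expression
\begin{equation}
 \widehat R(s)=\frac{\cR}{s}+\frac1{s^2}\int_0^L\!dx^-(Kp,q)
 -\frac1{2s^3}\int_{x^->y^-}\!\!dx^-dy^-\,\bigl(Kp(x^-),U_s(x^-,y^-)Kq(y^-)\bigr).
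\end{equation}
We invert the last term along $\mathrm{Re}\,s=\sigma$, using $\|U_s\|\le1$ and $\int dE\,(\sigma^2+E^2)^{-3/2}=2/\sigma^2$. With $\sigma=2/t$ we find, for all $t>0$,
\begin{equation}
 \biggl|R(t)-\cR-t\int_0^L\!dx^-(Kp,q)\biggr|
 \le\frac{e^2t^2}{8\pi}\int_0^L\!dx^-\|Kp\|\int_0^L\!dy^-\|Kq\| .
\label{eq:error}
\end{equation}
Short times therefore mean $E_0t\ll1$. Here $E_0\sim Lk_\perp^2$, and $k_\perp$ is the transverse momentum scale of $p$ and $q$, which is of the order of the saturation momentum for a dense target. If the sources are the partons with $p^+>\Lambda$, then $L\sim1/\Lambda$. The time $1/E_0$ is then the lifetime of the slowest sources, so this is also the range in which they may be treated as static.

\subsection{Size of the charge commutator}
\label{sec:size}

We now compare $\Pi$ with the full commutator. Suppose that a target is extended by layers in which $\alpha$ vanishes near the supports of $j^F$ and $j^G$. In these layers $b=b_\rout$ is constant and $\ell=-ig\alpha^aT^ab_\rout$. By (\ref{eq:P}) they add
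\begin{equation}
 \Delta\Pi=-2\,(b^G_\rout,\Phi\,b^F_\rout),\qquad
 \Phi=ig\int_{\text{layers}}\!dx^-\,\alpha^aT^a .
\label{eq:layers}
\end{equation}
The layers enter $\Pi$ through the unordered integral of the field, whereas they enter $\cR$ through its ordered exponential.

Take three layers, in each of which the field has a fixed color direction at every $\xt$. Let their Wilson lines be $e^{\epsilon Z_1}$, $e^{\epsilon Z_2}$ and $(e^{\epsilon Z_2}e^{\epsilon Z_1})^{-1}$. Here $Z_1$ and $Z_2$ are constant antihermitian adjoint generators, and $\epsilon(\xt)$ is a small smooth bump. Together the layers leave $V$ unchanged, but
\begin{equation}
 \Phi=\tfrac12\epsilon^2[Z_1,Z_2]+O(\epsilon^3).
\end{equation}
Commutators span the Lie algebra. So $\Delta\Pi\ne0$ for a suitable choice of layers, provided that $f^{abc}\,b^{G,b}_\rout\cdot b^{F,c}_\rout$ is nonzero somewhere outside the supports of the currents. This holds, for example, for two parallel dipoles whose color vectors, given below, do not commute.

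Repeating the three layers $n$ times adds $n\Delta\Pi$, and leaves $V$, $F$, $G$ and $\cR$ as they were. The thickness can be kept fixed, because $V$ and $\Pi$ are invariant under reparametrizations of $x^-$. \emph{The charge commutator is thus unbounded as the density grows, even at fixed Wilson lines.} Its suppression by $g^2$ is correct as a power counting, but it is not uniform in $g\brho$.

The full short-time commutator behaves differently. Wilson lines are unitary, so the currents $j_\rin$ and $j_\rout$ of a smeared observable are bounded by $g$ times a fixed function of compact support. Hence $B_F=\sup_V\max(\|b^F_\rin\|,\|b^F_\rout\|)$ is finite and proportional to $g$, and
\begin{equation}
 |\cR(G,F)|\le4B_GB_F=O(\alpha_s)\qquad\text{for every background.}
\label{eq:bound}
\end{equation}
The gluon term must therefore cancel the growth of $\Pi$. If $\Pi$ were dropped, the remainder $\cR-\Pi$ would be unbounded, and it would not be a function of $V$.

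The cancellation is tied to locality. For localized observables, (\ref{eq:laplace}) gives $sa\to\frac12\int^{x^-}Vm^F$ and $sa_-\to0$ as $s\to\infty$. Hence
\begin{equation}
 R(0^+)=\frac12\int_{x^->y^-}\!\!dx^-dy^-\,\bigl(m^G(x^-),V(x^-,y^-)\,m^F(y^-)\bigr).
\end{equation}
This vanishes when the transverse supports of $m^G$ and $m^F$ are disjoint, and so does the limit from $t<0$. Then the left side of (\ref{eq:spectral}) is $O(1/E^2)$, and we may set $t=0$ in (\ref{eq:main1}). Using $M(-E)=M(E)^*$, we obtain
\begin{equation}
 gf^{abc}\!\int\!dx^-d^2\xt\;\beta^{G,a}\beta^{F,b}\brho^c
 =\frac2\pi\int_0^\infty\frac{dE}{E}\;
 \mathrm{Im}\,\bigl\langle M^G(E),M^F(E)\bigr\rangle .
\label{eq:sumrule}
\end{equation}
Like Adler's sum rule \cite{Adler}, this relates a charge commutator to a spectral integral. With the same gluon modes and commuting charges, two spacelike separated Wilson loops would have $i[G,F]=-\Pi$. By (\ref{eq:layers}) this is nonzero in general, so microcausality would fail.

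For infinite lines the limit $X\to\infty$ is taken before $t\to0$. Their commutator is built up at distances $|x^-|\sim1/(k_\perp^2t)$, where lines at different $x^+$ are timelike separated. This is why $\cR$ does not vanish. The same order of limits matters for light-ray operators in general \cite{KKSZ}.

As an example, take the dipole $S_{\xt\yt}=\tr(\cV_{\xt}\cV_{\yt}^\dagger)/N_c$ and remove the wall. Its Coulomb fields are
\begin{equation}
 b^a_\rout=\frac{ig}{N_c}\tr(t^a\cV_{\xt}\cV_{\yt}^\dagger)\frac{\kt_{\xt\yt}}{2\pi},\qquad
 b^a_\rin=\frac{ig}{N_c}\tr(t^a\cV_{\yt}^\dagger\cV_{\xt})\frac{\kt_{\xt\yt}}{2\pi},\qquad
 \kt_{\xt\yt}=\frac{\zt-\xt}{(\zt-\xt)^2}-\frac{\zt-\yt}{(\zt-\yt)^2}.
\end{equation}
We insert them in (\ref{eq:main2}) and apply the Fierz identity, whose $1/N_c$ terms cancel. For $t\to0^+$,
\begin{align}
 i[S_{\ut\vt}(t),S_{\xt\yt}(0)]=-\frac{\alpha_s}{2\pi N_c^2}
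 \int\!d^2\zt\;\kt_{\ut\vt}\cdot\kt_{\xt\yt}\;\tr\Bigl[&
 \cV_{\ut}\cV_{\vt}^\dagger\cV_{\xt}\cV_{\yt}^\dagger
 +\cV_{\vt}^\dagger\cV_{\ut}\cV_{\yt}^\dagger\cV_{\xt}\notag\\
 &-2\,\cV_{\ut}\cV_{\vt}^\dagger\cV_{\zt}\cV_{\yt}^\dagger\cV_{\xt}\cV_{\zt}^\dagger\Bigr].
\end{align}
In any field the modulus is at most $(2\alpha_s/\pi N_c)\int d^2\zt\,|\kt_{\ut\vt}\cdot\kt_{\xt\yt}|$, which is finite for four distinct points.

\subsection{Renormalization group at unequal times}
\label{sec:rg}

The state of the target has no incoming soft gluons, so its correlators contain only $E\ge0$. The commutator (\ref{eq:main1}) then fixes the ordered product of the fluctuations:
\begin{equation}
 \langle\delta G(t)\,\delta F(0)\rangle=\Sigma(G,F)-\frac i2\Pi(G,F)
 +\frac1\pi\int_0^\infty\frac{dE}{E}\,e^{-iEt}\,\bigl\langle M^G(E),M^F(E)\bigr\rangle .
\label{eq:wightman}
\end{equation}
The term $\Sigma$ is static and symmetric. It is the covariance of the charges, and it belongs to the weight $\cW$.

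For Wilson line observables, (\ref{eq:duhamel}) gives $M(E)=V^{-1}b_\rout-b_\rin+O(1/E)$. By (\ref{eq:Gamma}), the integrand at $E\gg E_0$ is
\begin{equation}
 \Gamma(G,F)\,e^{-iEt}\,\frac{dE}{E}.
\label{eq:shell}
\end{equation}
At $t=0$ each unit of $\ln E$ thus adds the covariance $\Gamma$. This derives the JIMWLK kernel (\ref{eq:eta}) with the charge algebra in place, and it identifies $\tau=\ln(\nu/E_0)$. The full generator $\cL$ is obtained in App.~\ref{sec:conventional}.

To resum the logarithms we use rapidity factorization \cite{Balitsky,JIMWLK}. That is, for the modes of a given frequency, all modes of much lower frequency act as a static thin target with charges obeying (\ref{eq:algebra}). We lower the cutoff in $G(t)F(0)$ through three ranges.

For $E\gg1/|t|$, the contraction (\ref{eq:shell}) between the two operators oscillates and gives no logarithm. Contractions within one operator are unaffected by $t$. The operators therefore evolve separately, and they become $G_y$ and $F_y$ when the cutoff reaches $1/|t|$.

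At this scale we assign all modes with $E\ll1/|t|$ to the sources. We are then in the short-time regime of (Step-4). The choice of the dividing line changes the profile of the sources, but (\ref{eq:cancel}) does not depend on the profile. The symmetric product is $G_yF_y$, up to a correction of order $\alpha_s$ without a large logarithm. The antisymmetric product is half of the commutator (\ref{eq:main2}).

Finally, the modes with $E\ll1/|t|$ do not resolve the time separation. They act on the product as on a single operator, and produce the average with $\cW_{\tau-y}$. This gives (\ref{eq:main3}).

Corrections to $\cL$, to the operators and to $\cW$ at next-to-leading order also generate terms of order $\alpha_s(\alpha_s\tau)^n$. They multiply the commutative product $G_yF_y$, however, and cancel in the commutator. So (\ref{eq:main3}) gives the complete leading series of the imaginary part. Its real part has the structure familiar from high-mass diffraction \cite{diffraction}, where two operators evolve separately over one rapidity interval and together over the rest. The imaginary part is new.

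There is a check to all orders in $\alpha_s\tau$. Let $C(y)=\langle G_yF_y\rangle_{\tau-y}$. Equation (\ref{eq:Gamma}) implies
\begin{equation}
 C'(y)=-\bigl\langle\Gamma(G_y,F_y)\bigr\rangle_{\tau-y}.
\label{eq:Cprime}
\end{equation}
Positivity of $p^-$ makes the correlator analytic for $\mathrm{Im}\,t<0$. Its logarithm must therefore appear as $\ln(i\nu t)=y+\frac{i\pi}2\sgn(t)$. Expanding $C$ in this phase reproduces the $\Gamma$ term of (\ref{eq:main3}). The $\Omega$ term is even in $t$ and is not fixed by this argument at the order considered.

For $G=F$ the $\Omega$ term vanishes. Integrating (\ref{eq:Cprime}), with $t=e^y/\nu$, gives
\begin{equation}
 \int_0^\tau\!dy\;i\bigl\langle[F(t),F(0)]\bigr\rangle
 =\pi\Bigl[\langle F^2\rangle_\tau-\bigl\langle(e^{\tau\cL}F)^2\bigr\rangle_0\Bigr].
\label{eq:variance}
\end{equation}
The integrand is non-negative. The bracket on the right is the variance of $F$ generated by the evolution, as opposed to that inherited from the initial condition. Hence JIMWLK evolution generates fluctuations of an observable exactly to the extent that it fails to commute with itself at other times.

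The three ranges were treated at the level of operators, so the rule can be iterated. For $G$ later than $F$, define
\begin{equation}
 G\star F=GF-\tfrac i2\cR(G,F),\qquad F\star G=GF+\tfrac i2\cR(G,F).
\end{equation}
For several operators with strongly ordered time separations, one evolves each operator to the scale of the smallest separation, merges the closest pair with $\star$, and repeats. For example, take $t_1<t_2<t_3$ with $y_1=\ln[\nu(t_2-t_1)]$ well below $y_2=\ln[\nu(t_3-t_2)]$. To first order in $\cR$,
\begin{equation}
 \langle F_3(t_3)F_2(t_2)F_1(t_1)\rangle
 =\Bigl\langle e^{y_2\cL}F_3\star e^{(y_2-y_1)\cL}
 \bigl[e^{y_1\cL}F_2\star e^{y_1\cL}F_1\bigr]\Bigr\rangle_{\tau-y_2}.
\end{equation}
The rule covers every ordering in which the operators to be merged are adjacent. This always includes the time-ordered product, which is the one that a functional integral generates.

\section{conclusions}
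\label{sec:conclusion}

We have kept the charge algebra and the $x^+$ dependence that were dropped in the derivation of \cite{Fuku}. At order $\alpha_s$ the commutator of gauge invariant observables is given by (\ref{eq:main1}) for any color field. The charge term in it is unbounded, and it is needed for microcausality. Wilson lines are nevertheless nearly classical, because the gluon term cancels all dependence on the profile at short times. What remains is the bounded form $\cR$. Its symmetric part is $\pi$ times the JIMWLK kernel, and its antisymmetric part $\Omega$ is information that the JIMWLK equation does not contain. Together they determine the ordered correlators (\ref{eq:main3}).

Our expansion is the loop expansion around a dense target. It does not give the evolution in the transition between the dense and dilute regimes, where higher powers of the commutator and Pomeron loops are needed. We have also not treated orderings in which a distant operator stands between two nearby ones. Both problems remain open. Any formulation that solves them should reduce to (\ref{eq:main2}) at high density.

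\appendix

\section{relation to the conventional derivation}
\label{sec:conventional}

Here we recover the generator (\ref{eq:JIMWLK}), including the virtual term, which is treated only implicitly in \cite{Fuku}. The result is known. The argument is close to Mueller's \cite{Mueller}, and it leads to the Langevin step of \cite{Langevin}.

The source-free modes of frequency $E$ are $a=e^{-iEx^+}U_{-iE}(x^-,0)\,\xi$, with $a_-=\pt\cdot a/(-iE)$. The manipulation of (Step-2) gives, for such a mode at $x^+=0$,
\begin{equation}
 \delta F=2\int\!dx^-(\ell^F,a)=2\langle M^F(E),\xi\rangle .
\end{equation}
Comparison with (\ref{eq:wightman}) shows that the Hermitian field $\xi$ of a shell $d\tau=dE/E$ has the covariance
\begin{equation}
 \langle\xi^a_i(\xt)\,\xi^b_j(\yt)\rangle
 =\frac{d\tau}{4\pi}\,\delta^{ab}\delta_{ij}\,\delta^{(2)}(\xt-\yt).
\label{eq:noise}
\end{equation}
This agrees with the semi-fast propagator used in \cite{Fuku,HIMST}.

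The shell induces no mean field. Since $U_{-iE}$ is unitary, the covariance of $a$ at any fixed $x^-$ has the same form as (\ref{eq:noise}). The component $a_-$ and the linearized field strengths are obtained from $a$ at the same $x^-$ by operators that do not act on color, because $D_-a=-iKa/2E$. Each quadratic term of the Yang-Mills equations contracts two such fields with $f^{abc}$, and so averages to zero. The charges do not respond either, since $a_+=0$.

For $E\gg E_0$ the interior of the target contributes negligibly to $\int dx^-a_-$. Outside it the modes are free. With the oscillations damped at infinity as usual, the integral equals $2\pt^{-2}\pt\cdot\xi$ over $x^-<0$ and $-2\pt^{-2}\pt\cdot(V\xi)$ over $x^->L$. On each side the covariance is proportional to $\delta^{ab}$, so path ordering has no effect at second order. To that order, on average, the shell acts as
\begin{equation}
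 \cV\to\exp\bigl[-2ig\,t^a\pt^{-2}\pt\cdot(V\xi)^a\bigr]\;\cV\;
 \exp\bigl[2ig\,t^a\pt^{-2}\pt\cdot\xi^a\bigr].
\label{eq:step}
\end{equation}

Let $e_n$ be a real orthonormal basis of transverse fields, and define the vector fields $Y_n$ by
\begin{equation}
 Y_nF=(b^F_\rout,Ve_n)-(b^F_\rin,e_n).
\end{equation}
Averaging (\ref{eq:step}) with (\ref{eq:noise}) changes $F$ by $d\tau\,(2\pi)^{-1}\sum_nY_n^2F$, where the $V$ in $Ve_n$ is not differentiated. This restriction can be lifted, because the extra terms contain the contraction $f^{aac}=0$. For the same reason the $Y_n$ have zero divergence with respect to the Haar measure. Thus $(2\pi)^{-1}\sum_nY_n^2$ is the operator in divergence form with the kernel $\pi^{-1}\sum_nY_nG\,Y_nF=\Gamma(G,F)$. This is $\cL$, and its derivative ordering, which encodes the virtual term, is the one in (\ref{eq:JIMWLK}).

A derivation that keeps only the rapidity logarithm of an equal-time product sees only the symmetric form $\Gamma$. It is insensitive to $\Pi$, which has zero frequency, and to $\Omega$, which is antisymmetric. This explains why the truncation in \cite{Fuku} yields the correct evolution equation even when the charge commutator is large.

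\begin{thebibliography}{99}

\bibitem{BFKL}
E.~A.~Kuraev, L.~N.~Lipatov and V.~S.~Fadin, Sov.\ Phys.\ JETP {\bf 45}, 199 (1977);
I.~I.~Balitsky and L.~N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 28}, 822 (1978).

\bibitem{MV}
L.~McLerran and R.~Venugopalan, Phys.\ Rev.\ D {\bf 49}, 2233 (1994).

\bibitem{review}
For a recent review see E.~Iancu, arXiv:2611.07842.

\bibitem{JIMWLK}
J.~Jalilian-Marian, A.~Kovner, A.~Leonidov and H.~Weigert, Nucl.\ Phys.\ B {\bf 504}, 415 (1997); Phys.\ Rev.\ D {\bf 59}, 014014 (1999);
H.~Weigert, arXiv:hep-ph/0004044;
E.~Iancu, A.~Leonidov and L.~McLerran, Nucl.\ Phys.\ A {\bf 692}, 583 (2001);
E.~Ferreiro, E.~Iancu, A.~Leonidov and L.~McLerran, Nucl.\ Phys.\ A {\bf 703}, 489 (2002).

\bibitem{Balitsky}
I.~Balitsky, Nucl.\ Phys.\ B {\bf 463}, 99 (1996).

\bibitem{Fuku}
K.~Fukushima, arXiv:hep-ph/0603044.

\bibitem{Fuku2}
K.~Fukushima, arXiv:hep-ph/0512138.

\bibitem{KL}
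A.~Kovner and M.~Lublinsky, Phys.\ Rev.\ D {\bf 71}, 085004 (2005).

\bibitem{Hatta}
Y.~Hatta, arXiv:hep-ph/0511287.

\bibitem{KLW}
A.~Kovner, M.~Lublinsky and U.~Wiedemann, arXiv:0705.1713;
T.~Altinoluk, A.~Kovner, M.~Lublinsky and J.~Peressutti, arXiv:0901.2559.

\bibitem{Radha}
R.~Radhakrishnan, arXiv:2607.18373.

\bibitem{Lindblad}
N.~Armesto, F.~Dominguez, A.~Kovner, M.~Lublinsky and V.~Skokov, arXiv:1901.08080;
A.~A.~Agrawal, E.~Budd, A.~F.~Kemper, V.~V.~Skokov, A.~Tarasov and S.~Tiwari, arXiv:2603.02516.

\bibitem{LiKovner}
M.~Li and A.~Kovner, arXiv:2002.02282.

\bibitem{HIMST}
Y.~Hatta, E.~Iancu, L.~McLerran, A.~Stasto and D.~N.~Triantafyllopoulos, Nucl.\ Phys.\ A {\bf 764}, 423 (2006).

\bibitem{KLLL}
A.~Kovner, E.~Levin, M.~Li and M.~Lublinsky, arXiv:2006.15126; arXiv:2007.12132.

\bibitem{Peierls}
R.~E.~Peierls, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 214}, 143 (1952).

\bibitem{BDMPSZ}
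R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e and D.~Schiff, arXiv:hep-ph/9607355;
B.~G.~Zakharov, arXiv:hep-ph/9607440.

\bibitem{GMT}
F.~Gelis and Y.~Mehtar-Tani, arXiv:hep-ph/0512079.

\bibitem{IancuJet}
E.~Iancu, arXiv:1403.1996.

\bibitem{pA}
A.~Dumitru and L.~McLerran, arXiv:hep-ph/0105268;
I.~Balitsky, arXiv:hep-ph/0409314.

\bibitem{CHW}
S.~Caron-Huot and M.~Wilhelm, arXiv:1607.06448.

\bibitem{RS}
I.~Z.~Rothstein and M.~Saavedra, arXiv:2312.03676; arXiv:2410.06283.

\bibitem{Adler}
S.~L.~Adler, Phys.\ Rev.\ {\bf 143}, 1144 (1966).

\bibitem{KKSZ}
M.~Kolo\u{g}lu, P.~Kravchuk, D.~Simmons-Duffin and A.~Zhiboedov, arXiv:1904.11905.

\bibitem{diffraction}
Yu.~V.~Kovchegov and E.~Levin, arXiv:hep-ph/9911523;
M.~Hentschinski, H.~Weigert and A.~Sch\"afer, arXiv:hep-ph/0509272;
A.~Kovner, M.~Lublinsky and H.~Weigert, arXiv:hep-ph/0608258.

\bibitem{Mueller}
A.~H.~Mueller, arXiv:hep-ph/0110169.

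\bibitem{Langevin}
J.-P.~Blaizot, E.~Iancu and H.~Weigert, Nucl.\ Phys.\ A {\bf 713}, 441 (2003);
T.~Lappi and H.~M\"antysaari, arXiv:1212.4825.

\end{thebibliography}
\end{document}
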